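\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newenvironment{pf}
{\medskip\noindent {\it Proof --- \ }}
{\hfill\nobreak $\Box$ \par\bigbreak}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\rb}{\bar r}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}

\title[Singular components of crystalline deformation rings]{Singular components of crystalline deformation rings in large weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $p\geq 11$ be a prime, and let $\rb$ be a two-dimensional mod $p$ representation of $\Gal(\bar\Q_p/\Q_p)$ which is reducible, non-split, and generic in the sense of \S\ref{residual}. We consider the irreducible components of Kisin's ring \cite{K} of crystalline deformations of $\rb$ with Hodge--Tate weights $0$ and $k-1$. We call a component {\it singular} if it is not formally smooth.

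\par\bigskip

Bao, Bergdall and Levin ask in \cite[\S1.3]{BBL} whether the proportion of formally smooth components converges to $1$ as $k\to\infty$. We show that the answer is negative in general. Our first result (Theorem~\ref{recurrence}) is that singular components recur: a single one, in a single weight, forces a positive proportion of them in all large weights of some arithmetic progression. So the proportion of formally smooth components can converge to $1$ only if it equals $1$ in every weight.

Here is what was known. The ghost conjecture of Bergdall and Pollack \cite{BP}, proved for our $\rb$ by Liu, Truong, Xiao and Zhao \cite{LTXZ1,LTXZ2}, gives the valuation of the trace of Frobenius on each component (see also \cite{BP2}). A slope of multiplicity one comes from a formally smooth component. By counting such slopes, Bao, Bergdall and Levin prove that the proportion of formally smooth components is asymptotically at least about $1-2/p$ (\cite[Theorem B]{BBL}). They do not expect every component to be smooth. For wildly ramified principal series types, in contrast, An \cite{An} proves that all components are formally smooth.

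Slopes alone do not decide the question, since a slope of multiplicity two may come from two smooth components or from one singular component. One has to know how the Frobenius eigenvalues of a given slope vary with the deformation. We move this information from one weight to another by two operations. One is the exchange of the two Frobenius eigenvalues. The other is analytic continuation over a region of the weight space where some vertices of the Newton polygon stay fixed. Alternating these operations is the mechanism of the infinite fern of Gouv\^ea and Mazur \cite{GM}. What we add is an estimate which is uniform in the slope.

\par\bigskip

It remains to find one singular component. We do so for an explicit family of $\rb$, non-empty for every $p\geq 11$. For these representations, our second result (Theorem~\ref{answer}) says that the proportion of formally smooth components has no limit: its upper limit is $1$ and its lower limit is smaller. The family contains the restriction to a decomposition group at $17$ of the mod $17$ representation attached to Ramanujan's $\Delta$.

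\section{Preliminaries}

\subsection{The residual representation}\label{residual}

Let $\OO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. The letter $\OO'$ always denotes the ring of integers of a further finite extension. We normalize $v(p)=1$ and $|p|=1/p$, and we write $\DD$ for the open unit disc of $\bar\Q_p$.

Let $\chi$ be the cyclotomic character, $\omega$ its reduction, and $\mu_\lambda$ the unramified character which sends an arithmetic Frobenius to $\lambda$. We fix a non-split representation over $\F$
$$\rb=\begin{pmatrix}\omega^{a+1}\mu_{\lambda^{-1}} & *\\ 0&\mu_\lambda\end{pmatrix}\otimes\omega^m,\qquad 2\leq a\leq p-5 .$$
Up to an unramified twist, these are the representations of \cite[Theorem B]{BBL}.

\subsection{Crystalline deformation rings}

Only weights $k\equiv a+2m+2 \pmod{p-1}$ occur. We list them as $k_j=k_0+(p-1)j$ for $j\geq 0$, where $2\leq k_0\leq p$. Let $R_j$ be the reduced $\OO$-flat ring of crystalline deformations of $\rb$ with Hodge--Tate weights $0,k_j-1$ and determinant $\chi^{k_j-1}$. Adding a framing, or freeing the determinant, would only add formal variables.

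A {\it component} in weight $k_j$ is the quotient of $R_j\otimes_\OO\OO'$ by a minimal prime, with $\OO'$ so large that all these quotients are geometrically irreducible. Let $N_j$ be the number of components, and $N_j^{\sm}$ the number of those which are formally smooth over $\OO'$.

The trace of the crystalline Frobenius is an element $a_p\in R_j[1/p]$, normalized so that the characteristic polynomial is $T^2-a_pT+p^{k_j-1}$. It separates the $\bar\Q_p$-points of $R_j$ (see \cite{R}).

Let $d_j$ be the multiplicity of $\sigma=\Sym^a\otimes\det^m$ in the representation $\Sym^{k_j-2}\F^2$ of $\GL_2(\F_p)$.

\begin{fact}[Pa\v sk\=unas]\label{param}
Each non-zero $R_j$ is a finite torsion-free algebra of rank $d_j$ over a power series ring $\OO[[x]]$, and $\F[[x]]\to (R_j/\varpi)_{\mathrm{red}}$ is an isomorphism.
\end{fact}

In \cite{P}, Pa\v sk\=unas attaches to $\rb$ a module with an action of $\GL_2(\Q_p)$ over the universal deformation ring with fixed determinant. He finds an element $x$ of that ring such that, on $\GL_2(\Z_p)$, the module is the completed tensor product of $\OO[[x]]$ with a projective envelope of the dual of $\sigma$. Its part of weight $k_j$ is therefore free of rank $d_j$ over $\OO[[x]]$, and modulo $\varpi$ it is a successive extension of copies of one module which is free of rank one over $\F[[x]]$. After a twist, it is a faithful $R_j$-module of generic rank one. See also \cite[\S7]{LTXZ2} and \cite[\S5.3]{BBL}. We use the same $x$ for all $j$.

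A component is formally smooth if and only if it has rank one over $\OO'[[x]]$. Indeed, a component of rank one equals $\OO'[[x]]$ by normality. Conversely, the special fiber of a formally smooth component is reduced, hence a quotient of that of $\OO'[[x]]$, and Nakayama's lemma applies. Note also that
$$N_j^{\sm}\leq N_j\leq d_j .$$

\subsection{The ghost series}

Let $D_j$ be the rank of the space of abstract classical forms of weight $k_j$ and Iwahori level, as defined in \cite{LTXZ1}; at maximal level the rank is $d_j$. By \cite[\S4]{LTXZ1}, there are integers $\epsilon\in\{0,1\}$ and $0\leq t_1<t_2\leq p+1$, with $t_2-t_1\in\{a+2,\,p-1-a\}$, such that
$$D_j=2j+2-2\epsilon,\qquad d_j=\Big\lfloor\frac{j-t_1}{p+1}\Big\rfloor+\Big\lfloor\frac{j-t_2}{p+1}\Big\rfloor+2 .$$
If $m=0$, then $k_0=a+2$, $\epsilon=t_1=0$ and $t_2=a+2$. In all cases $2d_j\leq D_j$, and the non-decreasing sequence $d_j$ takes each positive value at least four times.

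Put $w_j=\exp(p(k_j-2))-1$. Then
\begin{equation}\label{dist}
w_j-w_i\in p(i-j)(1+p\Z_p).
\end{equation}
The {\it ghost series} is $\sum_{n\geq 0}g_n(w)t^n$, where
$$g_n(w)=\prod_{i\geq0}(w-w_i)^{m_n(i)},\qquad m_n(i)=\max\big(0,\min(n-d_i,\,D_i-d_i-n)\big).$$
The polynomial $g_n$ is non-constant for $n\geq2$: it vanishes at $w_i$ for the largest $i$ with $d_i=n-1$. For $w\in\DD$, let $\NP(w)$ be the Newton polygon of the ghost series at $w$. We refer to a vertex by its abscissa.

\begin{fact}[Liu--Truong--Xiao--Zhao]\label{vertex}
There are rational numbers
$$\Delta(n,i)>|n-D_i/2|+1,$$
defined when $m_n(i)>0$, with the following property. The integer $n$ is a vertex of $\NP(w)$ if and only if $v(w-w_i)<\Delta(n,i)$ for all $i$ such that $m_n(i)>0$.
\end{fact}

This is \cite[Theorem 5.19]{LTXZ1}. In the notation used there, $\Delta(n,i)$ is $\Delta_{k_i,\ell+1}-\Delta_{k_i,\ell}$ with $\ell=|n-D_i/2|$. It is at least $(3+(p-1)\ell)/2$. This bound is \cite[Lemma 5.2]{LTXZ1} for the increments of the sequence $\Delta'_{k_i,\ell}$, and as it increases with $\ell$, it passes to the lower convex hull $\Delta_{k_i,\ell}$.

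\subsection{The Fredholm series}

\begin{fact}[Liu--Truong--Xiao--Zhao]\label{ghost}
For each $x\in\DD$ there is a series $C_x(w,t)=1+\sum_{n\geq1}c_{n,x}(w)t^n$, with coefficients in some $\OO'[[w]]$ and entire in $t$ over every affinoid of $\DD$, with the following properties.
\begin{itemize}
\item[(i)] For every $w\in\DD$, the Newton polygon of $C_x(w,t)$ is $\NP(w)$.
\item[(ii)] The reciprocal roots of $C_x(w_j,t)$, with multiplicity, fall into three groups:
\begin{itemize}
\item[(a)] the two roots of $T^2-a_p(z)T+p^{k_j-1}$, for each of the $d_j$ points $z$ of $R_j[1/p]$ above $x$, counted with multiplicity;
\item[(b)] $D_j-2d_j$ numbers $\pm p^{(k_j-2)/2}$, half of them with each sign;
\item[(c)] numbers of valuation at least $k_j-1$.
\end{itemize}
\end{itemize}
\end{fact}

The specialization at $x$ of the module of Pa\v sk\=unas gives a primitive projective augmented module (\cite[\S7]{LTXZ2}), and $C_x$ is the Fredholm series of $U_p$ on its overconvergent forms. Assertion (i) is the local ghost theorem, the main result of \cite{LTXZ2}. The groups in (ii) come from the oldforms, the newforms and the non-classical forms; see \cite[\S3]{LTXZ1}. For the signs in (b), recall that $U_p$ is minus the Atkin--Lehner operator on newforms. That operator has trace zero on the oldforms, and also on the whole classical space, where it is antidiagonal of even size in the power basis of loc.\ cit.

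We write $\beta_1(w,x),\beta_2(w,x),\dots$ for the reciprocal roots of $C_x(w,t)$, in order of non-decreasing valuation. These valuations do not depend on $x$.

\begin{prop}\label{small}
Assume $d_j>0$. Then $d_j$ is a vertex of $\NP(w_j)$, and the first $d_j$ slopes are less than $(k_j-2)/2$. There is an element $\beta\in R_j[1/p]$ which separates points, and whose characteristic polynomial $P_j\in\OO[[x]][1/p][T]$ specializes at each $x\in\DD$ to $\prod_{n\leq d_j}(T-\beta_n(w_j,x))$.
\end{prop}

\begin{pf}
Let $1\leq n\leq d_j$. The difference $m_n(i)-m_{n-1}(i)$ is at most $1$, and it is positive only if $d_i<n$, which forces $i<j$. By (\ref{dist}),
$$v(g_n(w_j))-v(g_{n-1}(w_j))\leq j+v(j!)\leq \frac{pj}{p-1}.$$
Since $k_j>2$, we may choose $s$ with $pj/(p-1)<s<(k_j-2)/2$. The function $n\mapsto v(g_n(w_j))-sn$ is then strictly decreasing on $[0,d_j]$. By Fact~\ref{ghost}, at most $d_j$ slopes are $\leq s$. So the minimum of this function over all $n$ is attained at $d_j$ only. This proves the first assertion, and shows that each quadratic in (a) has one root of valuation less than $(k_j-2)/2$.

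It follows that $a_p$ is invertible in $R_j[1/p]$, and that $p^{k_j-2}/a_p^2$ is bounded by $1$ at all points, hence integral over $\OO[[x]]$. So the binomial series defines
$$\beta=\frac{a_p}{2}\Big(1+\sqrt{1-4p^{k_j-1}/a_p^2}\Big)\in R_j[1/p],$$
which at each point is the root of smaller valuation. It separates points because $a_p=\beta+p^{k_j-1}/\beta$ does.
\end{pf}

In particular $P_j$ is separable, and the components in weight $k_j$ correspond to its irreducible factors over $\OO'[[x]][1/p]$. The formally smooth components correspond to the linear factors.

\section{Recurrence of singular components}

\subsection{Definition of a block}

\begin{definition}
A {\it block} is a triple $B=(w;b,e)$, where $w\in\DD$ and $b<e$ are consecutive vertices of $\NP(w)$. Its {\it shape} is the polynomial, depending on $x\in\DD$,
$$H_B(x;T)=\prod_{b<n,n'\leq e}\Big(T-\frac{\beta_n(w,x)}{\beta_{n'}(w,0)}\Big).$$
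The block is {\it crystalline} if $w=w_j$ and $e\leq d_j$ for some $j$.
\end{definition}

The roots of a shape are units. For two shapes of the same degree, $\|H-H'\|$ denotes the supremum over $x\in\DD$ of the absolute values of the coefficients of $H-H'$. We write $H^*$ for the monic polynomial whose roots are the inverses of those of $H$. The involution $H\mapsto H^*$ preserves distances.

Let $B=(w_j;b,e)$ be crystalline. The Newton polygon of $P_j$ is the same at every $x\in\DD$. So its coefficients at the vertices are constants times units of $\OO[[x]]$, and Hensel's lemma factors $P_j$ by slopes over $\OO[[x]][1/p]$. Let $P_B$ be the factor with roots $\beta_n(w_j,x)$, $b<n\leq e$. The shape $H_B$ is a product of copies of $P_B$, rescaled by the roots of $P_B(0;T)$. Hence $H_B\in\OO[[x]][T]$.

Say that a monic polynomial over $\OO[[x]]$ {\it splits} if it is a product of linear factors over some $\OO'[[x]]$. Then $H_B$ splits if and only if all the components which correspond to factors of $P_B$ are formally smooth.

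\begin{prop}\label{open}
Let $H\in\OO[[x]][T]$ be monic of degree $r$, and assume that it does not split. There is $\eta>0$ such that no monic $H'\in\OO[[x]][T]$ of degree $r$ with $\|H-H'\|\leq\eta$ splits.
\end{prop}

\begin{pf}
A root of a split polynomial of degree $r$ has at most $r$ Galois conjugates, so its coefficients lie in an extension of degree at most $r$. There are finitely many such extensions, so a single $\OO'$ serves for all split polynomials. The ring $\OO'[[x]]$ is compact for the topology of its maximal ideal. The split polynomials therefore form a closed set for this topology, hence for the finer $\varpi$-adic one, which is defined by $\|\cdot\|$.
\end{pf}

\subsection{Moving a block}

\begin{prop}\label{reflect}
Let $B=(w_j;b,e)$ be a crystalline block with $e-b\geq2$. Then $(w_j;D_j-e,D_j-b)$ is a block, of shape $H_B^*$.
\end{prop}

\begin{pf}
The slope $s$ of $B$ is positive, since $v(g_n(w_j))>0$ for $n\geq2$. By Proposition~\ref{small}, we have $(k_j-2)/2<k_j-1-s<k_j-1$. By Fact~\ref{ghost}(ii), the reciprocal roots of valuation $k_j-1-s$ are then the $p^{k_j-1}/\beta_n(w_j,x)$ for $b<n\leq e$, and exactly $D_j-e$ reciprocal roots have smaller valuation.
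\end{pf}

\begin{prop}\label{schwarz}
Let $Y_0\subset\DD$ be a closed disc of radius $\rho$, and let $Y$ be the complement in $Y_0$ of finitely many open discs $U_i\subset Y_0$, with centers $u_i$ and radii $\rho_i$ (all radii being in $p^{\Q}$). Assume that $(w;b,e)$ is a block for every $w\in Y$. Then for $w,w'\in Y$,
$$\|H_{(w;b,e)}-H_{(w';b,e)}\|\leq\max\Big(\frac{|w-w'|}{\rho},\ \max_i\frac{\rho_i}{|w-u_i|},\ \max_i\frac{\rho_i}{|w'-u_i|}\Big).$$
\end{prop}

\begin{pf}
Fix $x$. If $n$ is a vertex at every point of $Y$, the coefficients of $\prod_{r\leq n}(1-\beta_r(w,x)t)$ are analytic on $Y$. This is the usual factorization of a Fredholm series in a family (cf.\ \cite{C}). Indeed, $c_{n,x}$ is invertible on the affinoid $Y$, and by the maximum principle the gap between the two slopes adjacent to $n$ is bounded below. So $Y$ is covered by finitely many rational subdomains, on each of which a fixed number separates those slopes. Hensel's lemma applies on each of them, and the factors glue.

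It follows that each coefficient $f(w)$ of $H_{(w;b,e)}(x;T)$ is analytic on $Y$. It is bounded by $1$. Keep only the maximal discs $U_i$, which are disjoint. The Mittag-Leffler decomposition \cite[\S2.2]{FvdP} gives $f=f_0+\sum_if_i$, where $f_0$ is analytic on $Y_0$, each $f_i$ is analytic outside $U_i$ and vanishes at infinity, and all these functions are bounded by $1$. Their power series expansions give $|f_0(w)-f_0(w')|\leq|w-w'|/\rho$ and $|f_i(w)|\leq\rho_i/|w-u_i|$, and likewise at $w'$. These bounds do not depend on $x$.
\end{pf}

\subsection{Recurrence}

\begin{theorem}\label{recurrence}
Let $\rb$ be as in \S\ref{residual}, and assume that there is a singular component in some weight. Then there are $\varepsilon>0$ and an infinite arithmetic progression of integers $J$ for which
$$N_J-N_J^{\sm}\geq\varepsilon\, d_J .$$
Consequently, each of the ratios $N_j^{\sm}/N_j$ and $N_j^{\sm}/d_j$ converges to $1$ if and only if all components in all weights are formally smooth.
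\end{theorem}

\begin{pf}
The hypothesis gives a crystalline block $(w_{j_*};b,e)$ whose shape $H$ does not split. In particular $e-b\geq2$. Let $\eta$ be given by Proposition~\ref{open}, and put $\kappa=D_{j_*}/2$. We fix an integer $M$, large in terms of these data. We consider the large integers
$$J\equiv j_*+p^M\pmod{p^{2M}},$$
and put $Z=\lfloor(d_J-e)/(2p^{2M})\rfloor$. For $0\leq z<Z$, put
$$y=p^M+p^{2M}z,\qquad j=j_*+y .$$
Then $e+2y\leq d_J$. We shall show that for at least half of these $z$, the triple $(w_J;b+2y,e+2y)$ is a block whose shape is within $\eta$ of $H$.

\medskip
{\it Step 1: a block at $w_j$.} By Proposition~\ref{reflect}, $(w_{j_*};2\kappa-e,2\kappa-b)$ is a block of shape $H^*$. By Fact~\ref{vertex}, it remains a block when $w_{j_*}$ is replaced by any point of a small closed disc around it. Apply Proposition~\ref{schwarz} to this disc. For $M$ large, $(w_j;2\kappa-e,2\kappa-b)$ is a block whose shape is within $\eta$ of $H^*$. It is crystalline, because $j\geq p^M$ is large. Apply Proposition~\ref{reflect} again, with $D_j=2\kappa+2y$. We find that
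$$B=(w_j;b+2y,e+2y)$$
is a block, that $\|H_B-H\|\leq\eta$, and that $b+2y\geq D_j-d_j$. The last inequality gives $d_j\leq b+2y<d_J$, so $j<J$.

\medskip
{\it Step 2: the zeros of the ghost series near $w_j$.} Let $I=[b+2y,e+2y]$. Call $i\geq0$ {\it relevant} if $m_n(i)>0$ for some $n\in I$. A relevant $i$ satisfies $i\neq j$, since $b+2y\geq D_j-d_j$. It also satisfies $i<J$, since $e+2y\leq d_J$. Write $i=j_*+2y+h$. Then $D_i/2=\kappa+2y+h$. As $0\leq b<e\leq\kappa$, Fact~\ref{vertex} gives
\begin{equation}\label{radius}
\Delta(n,i)>|h|-\kappa\qquad\text{if $n\in I$ and $m_n(i)>0$.}
\end{equation}
Here and below, $|h|$ is the ordinary absolute value of the integer $h$.

Let $Y_0$ be the disc $v(w-w_j)\geq M+2$. Call a relevant $i$ {\it inner} if $w_i\in Y_0$. In that case $p^{M+1}$ divides $i-j=y+h$, so $v(h)=M$ and $|h|\geq p^M$. Call $z$ {\it good} if, for every inner $i$,
$$v(w_j-w_i)\leq |h|/2\qquad\text{and}\qquad v(w_J-w_i)\leq|h|/2 .$$

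\medskip
{\it Step 3: most $z$ are good.} Suppose that $z$ is not good. Then, for some $h$ with $|h|\geq p^M$, one of the integers $i-j=y+h$ and $J-i=J-j_*-2y-h$ has valuation greater than $|h|/2-1$. Both are non-zero and lie in $[-J,J]$, so $|h|\leq 2\log_pJ+2$. For fixed $h$, each of the two conditions confines $z$ to one class modulo a power of $p$ which is at least $p^{|h|/2-1-2M}$. So the number of $z$ which are not good is at most
$$2Z\sum_{|h|\geq p^M}p^{2M+1-|h|/2}+O(\log J).$$
For $M$ large the first term is at most $Z/4$. Since $Z$ grows linearly with $J$, at least $Z/2$ values of $z$ are good when $J$ is large.

\medskip
{\it Step 4: from $w_j$ to $w_J$.} Let $z$ be good. For each inner $i$, let $U_i$ be the open disc $v(w-w_i)>|h|-\kappa$. For $M$ large these discs lie in $Y_0$, and their complement $Y$ in $Y_0$ contains $w_j$ and $w_J$.

Let $w\in Y$. If $i$ is inner, (\ref{radius}) shows that $v(w-w_i)<\Delta(n,i)$ whenever $n\in I$ and $m_n(i)>0$. If $i$ is relevant but not inner, then $v(w-w_i)=v(w_j-w_i)$. By Fact~\ref{vertex}, the vertices of $\NP(w)$ in $I$ do not depend on $w\in Y$. By Step 1 they are the two ends of $I$. So $B'=(w_J;b+2y,e+2y)$ is a block, and Proposition~\ref{schwarz} applies. As $v(w_J-w_j)\geq 2M+1$, it gives
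$$\|H_{B'}-H_B\|\leq\max\big(p^{1-M},\,p^{\kappa-p^M/2}\big)\leq\eta$$
for $M$ large. Hence $\|H_{B'}-H\|\leq\eta$.

\medskip
The block $B'$ is crystalline, and its shape does not split by Proposition~\ref{open}. So it carries a singular component. Distinct values of $z$ give distinct blocks. Therefore $N_J-N_J^{\sm}\geq Z/2$, and $\varepsilon=p^{-2M}/5$ works for large $J$. For these $J$ we get $N_J^{\sm}/d_J\leq N_J^{\sm}/N_J\leq1-\varepsilon$. If instead there is no singular component, then $N_j^{\sm}=N_j=d_j$ for all $j$.
\end{pf}

\section{A case where the proportion has no limit}

In this section we assume that $m=0$ and that $a$ is even. Thus $k_j=a+2+(p-1)j$ and $D_j=2j+2$. Writing $j=q(p+1)+r$ with $0\leq r\leq p$, we have
\begin{equation}\label{dim}
d_j=2q+1\ \text{ if } r\leq a+1,\qquad d_j=2q+2\ \text{ if } r\geq a+2 .
\end{equation}

\subsection{A singular component}

In the smallest weight $k_0=a+2$, we have $R_0=\OO[[x]]$. Let $\alpha(x)$ be the function $a_p$ in this weight. By Fontaine--Laffaille theory (see \cite[\S2]{CEG}), it maps $\DD$ isomorphically onto the residue disc of $\lambda$. So its reduction $\bar\alpha\in\F[[x]]$ has constant term $\lambda$ and a non-zero linear term. Put
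$$\tau=\frac{p-1-a}{2}\geq2,\qquad s=a+\tau=\frac{k_1-2}{2}.$$

\begin{prop}\label{seed}
Let $u$ be a positive integer such that $u^2=-4(a+1)^2\lambda^2$ in $\F$, and let $J=1+p^{\tau-1}u$. Then there is a singular component in weight $k_J$, of rank two and slope $s$.
\end{prop}

\begin{pf}
We drop $x$ from the notation. For quantities depending on $x\in\DD$, we write $X\approx X'$ when $\sup_x|X/X'-1|<1$. We use the following remark. If a series $f\in\OO'[[w]]$ has no zero in an open disc of radius $\rho$ which contains $w$ and $w'$, then $|f(w)/f(w')-1|\leq|w-w'|/\rho$.

By (\ref{dim}),
$$g_1=1,\qquad g_2=\prod_{i=1}^{a+1}(w-w_i),\qquad g_3=\prod_{i=2}^{a+1}(w-w_i)^2\prod_{i=a+2}^{p}(w-w_i).$$
By Fact~\ref{vertex}, $1$ is always a vertex, $2$ is a vertex at $w_0$, and $3$ is a vertex on the open disc $v(w-w_1)>1$. This disc contains $w_J$. We have $v(g_2(w_J))=s$ and $v(g_3(w_J))=2s$. So $B=(w_J;1,3)$ is a block of slope $s$. It is crystalline because $J\geq p+1$. We estimate $c_1$, $c_2$ and $c_3$ at $w_J$.

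The series $c_1$ has no zero in $\DD$, and $\beta_1(w_0)$ is the unit root of $T^2-\alpha T+p^{a+1}$. Hence
$$\beta_1(w)\approx-c_1(w)\approx\alpha\qquad\text{for } w=w_0,\ w_1,\ w_J .$$

We have $d_1=1$ and $D_1=4$. By Fact~\ref{ghost}(ii), the reciprocal roots at $w_1$ are $\beta_1$, $p^s$, $-p^s$, and numbers of valuation at least $2s+1$. Therefore
\begin{equation}\label{steinberg}
v(c_2(w_1))\geq2s,\qquad c_3(w_1)\approx\alpha p^{2s}.
\end{equation}
Since $c_3$ has no zero in the disc $v(w-w_1)>1$, we get $c_3(w_J)\approx\alpha p^{2s}$.

The discs $v(w-w_i)\geq\Delta(2,i)$, for $1\leq i\leq a+1$, are disjoint. Outside them, $2$ is a vertex, so $|c_2|=|g_2|$. Hence $c_2$ has exactly one zero $z_i$ in each of these discs, and no other zero. By Weierstrass preparation, $c_2$ is $\prod_i(w-z_i)$ times a series without zeros in $\DD$. At $w_0$, Fact~\ref{ghost}(ii) gives $c_2(w_0)\approx\beta_1\beta_2=p^{a+1}$. Moreover, (\ref{dist}) gives $w_0-z_i\approx pi$ for all $i$, and $w-z_i\approx p(i-1)$ for $i\geq2$ and $w\in\{w_1,w_J\}$. For these two values of $w$ we obtain
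$$c_2(w)=(w-z_1)\gamma(w),\qquad \gamma(w)\approx p^{a+1}\,\frac{p^a\,a!}{p^{a+1}(a+1)!}=\frac{p^a}{a+1}.$$
By (\ref{steinberg}), $v(w_1-z_1)\geq 2s-a=p-1>\tau$. So $w_J-z_1\approx w_J-w_1\approx-p^\tau u$, and
$$c_2(w_J)\approx-\frac{p^su}{a+1}.$$

At $w_J$, the coefficient $c_2$ is $\beta_1(\beta_2+\beta_3)$ plus terms whose valuations exceed $s$ and do not depend on $x$. Also $c_3\approx-\beta_1\beta_2\beta_3$. Thus
$$\beta_2+\beta_3\approx-\frac{p^su}{(a+1)\alpha},\qquad \beta_2\beta_3\approx-p^{2s}.$$
So the discriminant of the quadratic $P_B$ is $p^{2s}$ times an element of $\OO[[x]]$ with reduction
$$\frac{u^2}{(a+1)^2\bar\alpha^2}+4=\frac{4(\bar\alpha^2-\lambda^2)}{\bar\alpha^2}.$$
This series vanishes to order exactly one at $x=0$. Hence the discriminant is not a square in any $\OO'[[x]][1/p]$, and $P_B$ defines a single component of rank two.
\end{pf}

\begin{remark}
Take $p=17$ and $a=\lambda=10$. This is the local representation attached to $\Delta$: the $17$th coefficient of $\Delta$ is $10$ modulo $17$, and there is no companion form, as there is no cusp form of weight $6$ and level one. We may take $u=4$, and we find a singular component of slope $13$ in weight $18524$.

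A relation of degree two between $\lambda$ and the leading term of $a_p$ was found in slope one by Bhattacharya, Ghate and Rozensztajn \cite{BGR}, in a non-generic case.
\end{remark}

\subsection{Weights $p$-adically close to $2$}

\begin{prop}\label{neartwo}
If $J\to\infty$ and $v(k_J-2)\to\infty$, then $N_J^{\sm}/d_J\to1$.
\end{prop}

\begin{pf}
As in \cite{BBL}, we count the slopes of multiplicity one. Assume $v(k_J-2)\geq M\geq1$. For $1\leq n<d_J$, let $\delta_n$ be the valuation of $g_{n-1}g_{n+1}/g_n^2$ at $w_J$, and put $v_n=v(J-n+1)$. The definition of $m_n(i)$ gives
$$\delta_n=\sum_{d_i=n}\big(1+v(J-i)\big)+\sum_{D_i-d_i=n}\big(1+v(J-i)\big)-2(1+v_n).$$
The first sum has at least four terms, so $\delta_n\geq2-2v_n$.

We claim that $\delta_n\geq2$ if $v_n<M$. We may assume $v_n\geq1$. For $l\geq0$, put $f_l=(k_l-2)/2$. Then $l+f_l=((p+1)l+a)/2$, so (\ref{dim}) gives
$$d_{l+f_l}=l+1,\qquad k_{l+f_l}-2=(p+1)f_l .$$
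Take $l=n-1$. Since $v(k_J-k_l)=v_n<M$, we have $v(f_l)=v_n$. So $i=l+f_l$ occurs in the first sum, with $v(J-i)=v_n$. Next, $2f_l/p$ is a positive integer congruent to $a$ modulo $p-1$. So $f_l/p=f_{l'}$ for some $l'\geq0$, and $l=l'+2f_{l'}$. The index $i'=l'+f_{l'}$ satisfies $D_{i'}-d_{i'}=l'+2f_{l'}+1=n$. It occurs in the second sum, with $v(J-i')=v_n-1$. Hence $\delta_n\geq(4+v_n)+v_n-2(1+v_n)=2$, as claimed.

For a crystalline block $(w_J;b,e)$, the points $(n,v(g_n(w_J)))$ with $b<n<e$ lie on or above the segment joining its two ends. So $\sum_{b<n<e}\delta_n\leq0$. Our two bounds then give
$$e-b-1\leq\sum_{b<n<e,\ v_n\geq M}v_n .$$
The crystalline blocks of length at least two therefore have total length at most
$$2\sum_{1\leq n<d_J,\ v_n\geq M}v_n\ \leq\ 2d_J\sum_{r\geq M}rp^{-r}+O(\log^2J).$$
Each of the other crystalline blocks gives a formally smooth component. Letting $M$ and $J$ tend to infinity proves the proposition.
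\end{pf}

\subsection{Non-convergence}

\begin{theorem}\label{answer}
Let $p\geq11$, and let $\rb$ be as in \S\ref{residual}, with $m=0$ and $a$ even. Assume that $-\lambda^2$ is the square of an element of $\F_p^\times$. Then
$$\liminf_{j\to\infty}\frac{N_j^{\sm}}{N_j}<1=\limsup_{j\to\infty}\frac{N_j^{\sm}}{N_j},$$
and the same holds for $N_j^{\sm}/d_j$.
\end{theorem}

\begin{pf}
The hypothesis on $\lambda$ provides an integer $u$ as in Proposition~\ref{seed}, hence a singular component. Theorem~\ref{recurrence} gives the inequality. Proposition~\ref{neartwo} gives the equality, since the weights $k_j$ are dense in $\Z_p$.
\end{pf}

\begin{remark}
For the other representations of \S\ref{residual}, Theorem~\ref{recurrence} reduces the question of convergence to $1$ to the existence of one singular component. We have not determined for which of them such a component exists.
\end{remark}

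\begin{thebibliography}{LTXZ2}

\bibitem[An]{An} J. An, {\it Irreducible components of crystabelline deformation rings: the wildly ramified case}, arXiv:2610.16225.

\bibitem[BBL]{BBL} C. Bao, J. Bergdall and B. Levin, {\it On the distribution of modular points on deformation spaces}, arXiv:2612.50741.

\bibitem[BGR]{BGR} S. Bhattacharya, E. Ghate and S. Rozensztajn, {\it Reductions of Galois representations of slope $1$}, J. Algebra 508 (2018).

\bibitem[BP]{BP} J. Bergdall and R. Pollack, {\it Slopes of modular forms and the ghost conjecture}, Int. Math. Res. Not. (2019).

\bibitem[BP2]{BP2} J. Bergdall and R. Pollack, {\it On the variation of slopes over moduli stacks of Galois representations}, arXiv:2609.12281.

\bibitem[C]{C} R. Coleman, {\it $p$-adic Banach spaces and families of modular forms}, Invent. Math. 127 (1997).

\bibitem[CEG]{CEG} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v sk\=unas and S. W. Shin, {\it Patching and the $p$-adic Langlands program for $\GL_2(\Q_p)$}, Compos. Math. 154 (2018).

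\bibitem[FvdP]{FvdP} J. Fresnel and M. van der Put, {\it Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem[GM]{GM} F. Gouv\^ea and B. Mazur, {\it On the density of modular representations}, in Computational perspectives on number theory, AMS/IP Stud. Adv. Math. 7, 1998.

\bibitem[K]{K} M. Kisin, {\it Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).

\bibitem[LTXZ1]{LTXZ1} R. Liu, N. X. Truong, L. Xiao and B. Zhao, {\it A local analogue of the ghost conjecture of Bergdall--Pollack}, Peking Math. J. 7 (2024).

\bibitem[LTXZ2]{LTXZ2} R. Liu, N. X. Truong, L. Xiao and B. Zhao, {\it Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[P]{P} V. Pa\v sk\=unas, {\it On the Breuil--M\'ezard conjecture}, Duke Math. J. 164 (2015).

\bibitem[R]{R} S. Rozensztajn, {\it On the locus of $2$-dimensional crystalline representations with a given reduction modulo $p$}, Algebra Number Theory 14 (2020).

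\end{thebibliography}

\end{document}
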